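\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\title{Black Holes, Relaxed Dark Matter Spikes, and\\ Two-Sided Bounds on the Annihilation Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gamma-ray flux from a dark matter (DM) spike at Sgr A$^*$ depends strongly on how its depletion by stars is modeled. We replace the usual parametrizations with bounds derived from the Fokker--Planck equation in energy and angular momentum $L$, including capture by the black hole, slingshot ejection, and annihilation. We show that $\ln L$ is a supersolution for every isotropic population of perturbers, and an exact solution of the diffusion problem when the perturbers are less bound than the DM. A relaxed spike therefore lies under a closed-form profile that falls logarithmically below the standard $r^{-3/2}$ law. We prove a companion lower bound for every stellar cusp no steeper than $r^{-2}$, in which ejection costs only a power $1/(2\ln\Lambda)$ of the semi-major axis. Both bounds are independent of the initial spike and, when annihilation is slow, of the stellar density, masses, and history. For a given normalization at $0.1$ pc and a cusp no steeper than $r^{-7/4}$, they fix the velocity-independent flux within a factor of 2 and the velocity-dependent flux within a factor of 10. Common $r^{-3/2}$ benchmarks exceed our upper bounds on these fluxes by factors of $2.6$--$3.6$ and $19$--$270$, respectively. The usual one-dimensional treatment of the loss cone also violates the upper bound.
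\end{abstract}

\section{Introduction}

Annihilation of dark matter (DM) is most easily seen where its density is highest. If the supermassive black hole (SMBH) at the Galactic Center grew adiabatically, it should have compressed the surrounding halo into a spike,
\be
\rho(r)\propto r^{-\gamma_{sp}},\qquad \gamma_{sp}\simeq 2.25-2.5 ,
\ee
which would be a bright point source of gamma rays \cite{GS}.

The spike, however, sits inside a dense star cluster, and encounters with stars heat and deplete it. Sandick, Sinha and Yamamoto \cite{SSY} studied the consequences for a cross section with velocity-independent and velocity-dependent parts. Following \cite{Ahn}, they described depletion by a factor $e^{-\tau/2}$, where $\tau$ is the age of the spike in heating times. They found that idealized and depleted spikes give fluxes differing by a factor of order $10^3$. Their constraints thus depend on $\tau$, on the spike radius, and on $\gamma_{sp}$, none of which is well known.

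The purpose of this paper is to determine the flux that remains once depletion has run its course, without a model of the stars that cause it.

The standard description of this end state is $\rho\propto r^{-3/2}$, the zero-flux solution of the isotropic Fokker--Planck equation \cite{Merritt,GP}. It serves as the heated benchmark in gamma-ray studies \cite{SSF,Balaji}, and lies within the range of slopes scanned in \cite{CDP}. Capture by the SMBH is usually added as a sink in the energy equation \cite{Merritt,BM}. That sink is based on the logarithmic loss-cone profile at \emph{fixed energy} \cite{LS,CK}, which was applied to DM in \cite{IZG}. The closest earlier work is that of Vasiliev and Zelnikov \cite{VZ}, who integrated the two-dimensional equation numerically for one stellar cusp, and of Shapiro and Heggie \cite{SH}, who solved the isotropic steady state analytically. The latter left the anisotropic problem open, and expected it to change the density little.

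Recent work has followed the heating over cosmic time \cite{Herrera} and included a spectrum of stellar masses. Sharpe et al.\ \cite{Sharpe1} find that mass segregation drives the spike to $r^{-3/2}$ within about a Gyr. They also find that slingshots by inspiraling black holes deplete the innermost region \cite{Sharpe1,Sharpe2}, by an amount that is disputed in \cite{Karydas}. Each of these calculations adopts a particular population of perturbers.

Here we derive bounds that hold for all isotropic populations at once, or for a large class of them. Our main results are as follows.

$(i)$ The phase-space density of a relaxed spike obeys
\be
\left(\frac{w}{w_b}\right)^{\nu}e^{-(w_b-w)/(2\ln\Lambda)}\;\le\;\frac{f}{f_b}\;\le\;\frac{w}{w_b},
\qquad w=\ln\frac{L^2}{L_\bullet^2}.
\label{headline}
\ee
Here $L_\bullet$ is the angular momentum for capture, $\ln\Lambda$ is the Coulomb logarithm, and $f_b$ and $w_b$ refer to a circular orbit at the outer boundary. The upper bound holds for every isotropic population, and is attained when diffusion by fast perturbers acts alone. The lower bound holds with $\nu<1.8$ for every cusp no steeper than $r^{-2}$, up to an explicit factor for annihilation.

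$(ii)$ The approach to these bounds is controlled explicitly for an arbitrary heating history, in Eqs.~\ref{upper} and \ref{lower}.

$(iii)$ The flux is bounded on both sides in closed form (Table~\ref{tab}). The $r^{-3/2}$ benchmark lies well outside the allowed range, especially for velocity-dependent annihilation.

$(iv)$ The largest thermal relic mass excluded by the flux from the relaxed spike is fixed within a factor of 1.8, given the outer normalization.

In Section~\ref{sec:kin} we set up the kinetic equation and estimate its coefficients. In Section~\ref{sec:prof} we prove the bounds on the profile, and in Section~\ref{sec:flux} we convert them into bounds on the flux. Section~\ref{sec:con} applies them to Sgr A$^*$. The Conclusions list the limits of the calculation.

\section{Dark Matter Scattering Near the Supermassive Black Hole}\label{sec:kin}

In this section we describe the four processes that act on the spike: diffusion, capture, ejection, and annihilation. We take self-conjugate DM of mass $m_\chi$, with
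\be
\sigma v_{\rm rel}=c_0+c_1\,v_{\rm rel}^2/c^2,\qquad c_0,c_1\ge0 .
\ee
We keep the true relative velocity, rather than replacing its square by $GM/r$ as in \cite{SSY}.

\subsection{Kinetic Equation and Boundary Conditions}

We work in the Newtonian potential of an SMBH of mass $M$. An orbit has binding energy $E=GM/r-v^2/2=GM/2a$ and angular momentum $L=j\sqrt{GMa}$, with $0<j\le1$. It is captured if $L<L_\bullet=4GM/c$. We define
\be
w=\ln\frac{L^2}{L_\bullet^2},\qquad x=\ln\frac{GMa}{L_\bullet^2},\qquad
r_\bullet=\frac{L_\bullet^2}{2GM}=\frac{8GM}{c^2}.
\ee
Uncaptured orbits have $0<w\le x$ and stay outside $r_\bullet$. Angle brackets denote time averages over an orbit, for which
\be
\av{r^{-1}}=\frac1a,\quad \av{r^{-2}}=\frac1{a^2j},\quad
\av{r}=\frac a2(3-j^2),\quad \av{r^2}=\frac{a^2}2(5-3j^2),\quad \av{v^2}=2E .
\label{kepler}
\ee

The perturbers are stars and remnants with masses $m_i$ and number densities $f_i$ in phase space. As usual in two-dimensional calculations \cite{CK,VZ}, we take them to be isotropic. They enter only through
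\be
F(E,t)=\sum_i m_i^2 f_i(E,t)\ge0 .
\ee
DM particles are too light to feel dynamical friction. Their local collision operator is therefore a pure diffusion in velocity \cite{RMJ},
\be
\cL f=\frac{\partial}{\partial v_i}\Big(D_{ij}\frac{\partial f}{\partial v_j}\Big),\qquad
D_{ij}=2\pi G^2\ln\Lambda\,\frac{\partial^2}{\partial v_i\partial v_j}\int F\,|\mathbf v-\mathbf u|\,d^3u .
\label{landau}
\ee
The DM mass density in phase space, $f(x,w,t)$, obeys the orbit-averaged equation
\be
\partial_t f=\av{\cL}f-\Gamma f,\qquad \Gamma=\Gamma_{\rm ej}+\Gamma_{\rm ann},
\label{FP}
\ee
where $\Gamma_{\rm ej}$ and $\Gamma_{\rm ann}$ are the orbit-averaged rates of ejection and annihilation.

We study the region $a\le a_b\equiv2r_b$, where $x\le w_b\equiv\ln(r_b/r_\bullet)$ and $w_b>1$. We write $E_b=GM/2a_b$. The boundary conditions are
\be
f=0\quad\text{at }w=0,\qquad\qquad f=f_b\,\frac{w}{w_b}\quad\text{for }a\ge a_b .
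\label{bc}
\ee
The first describes an empty loss cone. The second treats the outer bound orbits as a reservoir with the usual logarithmic profile \cite{LS,CK}. The constant $f_b$ is our only input from the halo. We count only bound DM.

\subsection{Diffusion in Energy and Angular Momentum}

Let $k=16\pi^2G^2\ln\Lambda$ and define
\be
I_0=k\int_v^\infty F\,u\,du=k\int_{-\infty}^{E}F\,dE',\qquad
I_n=k\,v^{1-n}\int_0^vF\,u^n\,du\quad(n=2,4).
\ee
Thus $I_0$ counts the perturbers that are faster than the DM particle, and depends only on $E$ and $t$. The slower ones give $0\le I_4\le I_2$. The diffusion coefficients along and across $\mathbf v$ are
\be
D_\parallel=\frac{I_0+I_4}{3},\qquad D_\perp=\frac{2I_0+3I_2-I_4}{6},
\label{Ds}
\ee
and both are at least $I_0/3$. Direct differentiation gives $\partial_vD_\parallel=-I_4/v$.

In spherical coordinates in velocity space,
\be
\cL=\frac1{v^2}\partial_v\big(v^2D_\parallel\partial_v\big)+\frac{D_\perp}{v^2}\Delta_{S^2}.
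\ee
At fixed position, $w=\ln v^2+\ln\sin^2\theta+{\rm const}$, where $\theta$ is the angle between $\mathbf v$ and $\mathbf r$. Since $\Delta_{S^2}\ln\sin^2\theta=-2$, we obtain
\begin{align}
\cL E&=-3D_\parallel+I_4=-I_0 ,\label{LE}\\
\cL w&=\frac{2(D_\parallel-I_4-D_\perp)}{v^2}=-\frac{I_2+I_4}{v^2}\;\le\;0 .\label{Lw}
\end{align}
Eq.~\ref{LE} is the familiar heating rate. Eq.~\ref{Lw} is the basis of this paper. It says that fast perturbers leave $\ln L$ harmonic, while slow ones always give it a drift of the same sign.

The chain rule now gives
\be
\av{\cL}=A\,(\partial_x^2+\partial_x)+\eta\,\partial_x+2B\,\partial_x\partial_w+C\,\partial_w^2-\beta\,\partial_w ,
\label{op}
\ee
with
\be
\eta=\frac{I_0}{E},\quad A=\frac{\av{v^2D_\parallel}}{E^2},\quad B=\frac{2\av{D_\parallel}}{E},\quad
C=\Big\langle\frac{4(D_\parallel+D_\perp\cot^2\theta)}{v^2}\Big\rangle,\quad
\beta=\Big\langle\frac{I_2+I_4}{v^2}\Big\rangle .
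\ee
We call $\eta$ the heating rate and assume it is positive. Using $D_\parallel,D_\perp\ge I_0/3$, $v\sin\theta=L/r$, and Eq.~\ref{kepler}, we find
\be
A\ge\frac23\eta,\qquad B\ge\frac23\eta,\qquad C\ge\frac{5e^{x-w}-3}{3}\,\eta ,
\label{ABC}
\ee
for any $F$.

For the lower bound we also need to limit $\beta$. There we assume that, for some $0\le s\le1/2$ and at each time,
\be
E^{-s}F(E,t)\ \text{ is non-increasing for }E>0\qquad\textbf{(Slope Condition)}.
\label{slope}
\ee
A cusp with density $\propto r^{-\gamma_*}$ has $F\propto E^{\gamma_*-3/2}$. Eq.~\ref{slope} therefore allows any mixture of cusps with $\gamma_*\le s+3/2$, each with any inner truncation. The Bahcall--Wolf cusp \cite{BW} has $s=1/4$.

Put $y=v^2/2E$ and $z=u/v$. A slow perturber has binding energy $E[1+y(1-z^2)]$. By Eq.~\ref{slope} and Bernoulli's inequality,
\be
\frac{I_2+I_4}{v^2}\le kF(E)\int_0^1\big[1+sy(1-z^2)\big](z^2+z^4)\,dz=kF(E)\Big(\frac8{15}+\frac{4sy}{21}\Big).
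\ee
Every orbit has $\av y=1$, and Eq.~\ref{slope} also gives $I_0\ge kEF(E)/(1+s)$. Hence
\be
\beta\le\frac53\kappa\,\eta,\qquad \kappa\equiv\frac{4}{175}(1+s)(14+5s).
\label{beta}
\ee

\subsection{Ejection by Strong Encounters}

A single close encounter can unbind a particle, which Eq.~\ref{landau} does not describe. Such encounters are known to be weaker than diffusion by a factor of order $1/\ln\Lambda$ \cite{Henon,LT}. We need this as an inequality with a definite constant, and derive it by H\'enon's method.

Consider isotropic perturbers of mass $m$, number density $n$, and speed $u$. Let $\mathbf q=\mathbf v'-\mathbf v$ be the kick and $\Delta=(v'^2-v^2)/2>0$ the gain in energy. The Rutherford rate per unit $d^3v'$ is $4G^2m^2n\,q^{-4}\,\delta(\Delta-\mathbf u\cdot\mathbf q)$. Averaging over the direction of $\mathbf u$ replaces the delta function by $1/(2uq)$ for $q>\Delta/u$, and by zero otherwise. Since $d^3v'=(2\pi/v)\,q\,dq\,d\Delta$, the rate per unit $\Delta$ is
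\be
K(\Delta)=\frac{4\pi G^2m^2n}{3uv}\Big[\frac1{q_0^3}-\frac1{(v'+v)^3}\Big]_+,\qquad
q_0=\max\Big(v'-v,\frac\Delta u\Big).
\ee
For $u<v$ the bracket is at most $u^3/\Delta^3$. For $u>v$ we use instead
\be
\frac1{(v'-v)^3}-\frac1{(v'+v)^3}=\frac{v\,(v^2+\frac32\Delta)}{\Delta^3}.
\ee
We integrate over $\Delta>E$ and sum over perturbers with $m^2n\to4\pi u^2F\,du$. The local ejection rate is then at most
\be
\frac1{\ln\Lambda}\Big[\frac{v^2I_4}{6E^2}+\frac{v^2I_0}{6E^2}+\frac{I_0}{2E}\Big]
=\frac1{2\ln\Lambda}\Big[\frac{v^2D_\parallel}{E^2}+\eta\Big].
\ee
Its orbit average obeys
\be
\Gamma_{\rm ej}\le\delta\,(A+\eta),\qquad\delta\equiv\frac1{2\ln\Lambda}.
\label{ej}
\ee
The combination $A+\eta$ is exactly the drift in $x$ in Eq.~\ref{op}. Any perturbers that eject DM from an orbit thus also connect that orbit to the reservoir, at a rate at least $2\ln\Lambda$ times larger.

\section{Results: Profile of a Depleted Spike}\label{sec:prof}

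We first state the bounds and then prove them. Let $f\ge0$ be a classical solution of Eqs.~\ref{FP} and \ref{bc}. Define the accumulated heating
\be
\cT(t)=\int_0^t\eta_0(t')\,dt',\qquad\eta_0(t)=\min_{0\le x\le w_b}\eta .
\ee

\textbf{Upper Bound.} Suppose that initially $f\le f_i(E/E_b)^p$ with $0<p\le1$. This covers any spike with $\gamma_{sp}\le p+3/2$. Then, for every $F(E,t)$ and every cross section,
\be
f\;\le\;f_b\,\frac w{w_b}+f_i\Big(\frac E{E_b}\Big)^p\exp\Big[-\frac{p(5-2p)}3\,\cT\Big].
\label{upper}
\ee

\textbf{Lower Bound.} Suppose that Eq.~\ref{slope} holds, and that
\be
\Gamma_{\rm ann}\le\eta\,\frac{a_*}a
\label{annhyp}
\ee
for some constant $a_*\ge0$. Set $\alpha=1+\kappa/4$ and $\mu=\alpha\kappa$. Then, for every initial distribution,
\be
\frac f{f_b}\;\ge\;\Big(\frac w{w_b}\Big)^\alpha\Big(\frac x{w_b}\Big)^\mu\Big(\frac a{a_b}\Big)^\delta e^{-a_*/a}-\frac E{E_b}\,e^{-\cT}.
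\label{lower}
\ee
The last term can be omitted if initially $f\ge f_bw/w_b$. We evaluate $a_*$ in Section~\ref{sec:flux}.

\subsection{Proof of the Upper Bound}

Both proofs use the maximum principle \cite{PW}, which we check for this operator. Write $\mathcal P=\partial_t-\av\cL+\Gamma$, regarding $\Gamma\ge0$ as a given function. Suppose that $\mathcal P U\ge0$, and that $U\ge0$ at $t=0$, at $w=0$, and at $x=w_b$. We claim that $U\ge0$ everywhere.

Otherwise, for small $\epsilon>0$ and some finite time interval, $U+\epsilon t$ has a negative minimum away from those three boundaries. There $\partial_tU\le-\epsilon$ and $\Gamma U\le0$. At each point of the minimizing orbit, $U$ has a local minimum as a function of $\mathbf v$, so that $\cL U\ge0$. This includes circular orbits, which are interior points of velocity space. Hence $\mathcal PU\le-\epsilon$, a contradiction.

Now $\mathcal Pw=\beta+\Gamma w\ge0$. Since $E^p\propto e^{-px}$, Eqs.~\ref{op} and \ref{ABC} also give
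\be
\av\cL E^p=-\big[p(1-p)A+p\eta\big]E^p\le-\frac{p(5-2p)}3\,\eta\,E^p .
\label{Ep}
\ee
Both terms on the right of Eq.~\ref{upper} are therefore supersolutions. Their sum is at least $f$ initially and on the boundaries, which proves the bound.

\subsection{Proof of the Lower Bound}

We build a subsolution from two factors, one for capture and one for the other losses. Note that $0.32\le\kappa<0.57$ and $\kappa<\mu<1$.

\textbf{Step I - Capture.} Let $\psi=w^\alpha H(x)$, where $H=x^\mu$ for $x\ge1$ and $H=e^{\mu(x-1)}$ for $x<1$. The function $H$ is increasing and continuously differentiable, and $H\ge x^\mu$. Its logarithmic derivative is $g=\mu/\max(x,1)$, and $g'+g^2+g\ge0$ on both branches.

Put $\xi=x-w\ge0$. Inserting Eqs.~\ref{ABC} and \ref{beta} into Eq.~\ref{op} gives
\be
\frac{3\av\cL\psi}{\eta\,\partial_w\psi}\;\ge\;Q\equiv\frac w\alpha\big[2(g'+g^2)+5g\big]+4g+\frac{\kappa\,(5e^\xi-3)}{4w}-5\kappa .
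\ee
For $x\ge1$ we have $g'+g^2=-\mu(1-\mu)/x^2$. Using $w\le x$,
\begin{align}
\frac{xQ}\kappa&\ge-5\xi-2(1-\mu)+4\alpha+\frac{5e^\xi-3}4
=\Big(\frac54e^\xi-5\xi\Big)+\frac54+\kappa+2\mu\nonumber\\
&\ge\frac{25}4-5\ln4+3\kappa\;>\;0 ,
\end{align}
because $25/4-5\ln4>-0.69$ and $3\kappa\ge0.96$. For $x<1$ we have $g=\mu$, and
\be
\frac Q\kappa\ge5w+\frac1{2w}-1\ge\sqrt{10}-1>0 .
\ee
Thus $\av\cL\psi\ge0$.

\textbf{Step II - Ejection and Annihilation.} Let $Y=(a/a_b)^\delta e^{-a_*/a}$, whose logarithmic derivative in $x$ is $\delta+a_*/a$. By Eqs.~\ref{ej} and \ref{annhyp},
\be
\frac{\av\cL Y}Y=A\Big[\Big(\delta+\frac{a_*}a\Big)^2+\delta\Big]+\eta\Big(\delta+\frac{a_*}a\Big)
\ge\delta(A+\eta)+\eta\frac{a_*}a\ge\Gamma .
\ee

\textbf{Step III - Combination.} The cross term in the product has a favorable sign, since $A$, $B$, and the first derivatives of $\psi$ and $Y$ are non-negative:
\be
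\av\cL(\psi Y)=Y\av\cL\psi+\psi\av\cL Y+2Y'\,(A\,\partial_x\psi+B\,\partial_w\psi)\ge\Gamma\psi Y .
\ee
Hence $\varphi=\psi Y/w_b^{\alpha+\mu}$ satisfies $\mathcal P\varphi\le0$ and $0\le\varphi\le w/w_b\le1$. By Eq.~\ref{Ep} with $p=1$, the function $(E/E_b)e^{-\cT}$ is a supersolution, and it is initially at least 1.

We apply the maximum principle to $U=f/f_b-\varphi+(E/E_b)e^{-\cT}$. The jump of $H''$ at $x=1$ is harmless, because at a minimum of a $C^1$ function both one-sided Hessians are non-negative. Together with $H\ge x^\mu$, this proves Eq.~\ref{lower}. If initially $f\ge f_bw/w_b$, the same argument applies to $f/f_b-\varphi$.

\subsection{Relaxed Spike}

We call the spike \emph{relaxed} in the limit $\cT\to\infty$, which includes every steady state. Since $x\ge w$, the bounds become
\be
h(w)\,e^{-a_*/a}\le\frac f{f_b}\le\frac w{w_b},\qquad
h(w)=\Big(\frac w{w_b}\Big)^\nu e^{-\delta(w_b-w)},\qquad\nu=(1+\kappa)\Big(1+\frac\kappa4\Big).
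\label{relaxed}
\ee
This is Eq.~\ref{headline} with the annihilation factor restored. For $\gamma_*\le3/2$, $7/4$, and $2$, we find $\nu\simeq1.43$, $1.59$, and $1.79$.

The upper bound is optimal for the diffusion problem. If $F=0$ for $E>E_b$, as for a cluster with a central hole, then $I_2=I_4=0$ on every orbit considered. With $\Gamma=0$, Eq.~\ref{Lw} shows that
\be
f=f_b\,\frac{\ln(L^2/L_\bullet^2)}{w_b}\qquad\textbf{(Exact Solution)}
\label{exact}
\ee
solves the full two-dimensional equation. It is the only steady state, by the maximum principle and Eq.~\ref{Ep}. The loss-cone logarithm, previously used one energy at a time, here holds at all energies with a single coefficient.

The transients decay exponentially in $\cT$. For $w_b\simeq11$, $p=5/6$, and $\cT=20$, they are below $10^{-4}f_i$ in Eq.~\ref{upper} and below $2\times10^{-4}$ in Eq.~\ref{lower}. This corresponds to $\eta_0=2\,{\rm Gyr}^{-1}$ for 10 Gyr. For weaker heating the transients must be kept.

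\subsection{Comparison with the One-Dimensional Equation}

Take $F$ constant, which is the cusp $\gamma_*=3/2$ of \cite{Merritt,VZ}. Then $\eta=kF$, and Eqs.~\ref{kepler} and \ref{Ds} give
\be
A=\frac{2\eta}{15}\Big(\frac8j-1\Big),\qquad\lim_{j\to0}j^2C=\frac{29}{15}\eta ,
\ee
in agreement with \cite{VZ}. The usual reduction evolves the average $\bar f$ of $f$ over $j^2$. It replaces $A$ by its mean, $2\eta$, and adds the sink of \cite{LS,CK}. To leading order in the logarithm, its steady state obeys
\be
2\Big(\bar f''+\frac32\bar f'\Big)=\frac{29}{15}\,\frac{\bar f}x ,
\ee
so that $\bar f\propto x^{29/45}$ at large $x$.

Averaging Eq.~\ref{relaxed}, on the other hand, gives $\bar f\le f_b(x-1+e^{-x})/w_b$, with equality at $x=w_b$. For $1\ll x\ll w_b$, the one-dimensional solution exceeds this bound by a factor $(w_b/x)^{16/45}$. The reduction omits the mixed diffusion in energy and eccentricity, which enters at the same order $1/x$ as the sink. The error is small in the outer spike, consistent with the agreement in total flux found in \cite{VZ}, but it grows inward.

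\section{Results: Gamma-Ray Flux}\label{sec:flux}

We now calculate the flux from $r<r_b$ for a relaxed spike. Every bound orbit in this sphere has $L^2\le2GMr_b$, and so $w\le w_b$. Eq.~\ref{relaxed} therefore also holds there for the reservoir orbits. The flux is an increasing functional of $f$, so each bound on $f$ gives a bound on the flux.

\subsection{Density Profile}

Let $v_e=\sqrt{2GM/r}$ and $\zeta=\sqrt{1-r_\bullet/r}$, and write the tangential speed as $v_e\sqrt{1-z^2}$. Then $w=\ln[(1-z^2)/(1-\zeta^2)]$, and uncaptured bound orbits have $z<\zeta$ and $|v_r|<v_ez$. The volume element is $2\pi v_e^2z\,dz\,dv_r$. Integrating over $v_r$, and then by parts in $z$, we obtain
\begin{align}
\int w\,d^3v&=4\pi v_e^3\int_0^\zeta z^2w\,dz=\frac{4\pi}3v_e^3\,W,\\
\int v^2w\,d^3v&=4\pi v_e^5\int_0^\zeta\Big(z^2-\frac23z^4\Big)w\,dz=\frac{4\pi}3v_e^5\,V,
\end{align}
where
\be
W=\int_0^\zeta\frac{2z^4\,dz}{1-z^2}=2\Big({\rm artanh}\,\zeta-\zeta-\frac{\zeta^3}3\Big),\qquad
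V=\frac35W+\frac4{25}\zeta^5 .
\ee
We will use $dW/d\ln r=\zeta^3\le1$. At large radius, $W\simeq\ln(4r/r_\bullet)-8/3$.

Let $W_b=W(r_b)$, and let $\rho_b$ be the density of Eq.~\ref{exact} at $r_b$. We use $\rho_b$ in place of $f_b$ as the outer normalization. The function $h$ is convex and vanishes at zero, so Jensen's inequality applies to its average over the ball $v<v_e$. Using also $a\ge r/2$, we find
\be
\rho_b\Big(\frac{r_b}r\Big)^{3/2}\frac{w_b\,h(W)}{W_b}\,e^{-2a_*/r}\;\le\;\rho(r)\;\le\;\rho_b\Big(\frac{r_b}r\Big)^{3/2}\frac W{W_b}.
\label{rho}
\ee

The upper bound determines $a_*$. The local annihilation rate per particle is at most $(c_0+2c_1v_e^2/c^2)\rho/m_\chi$, and $v_e^2\le c^2/4$ outside $r_\bullet$. Also, $W\le\ln(r/r_\bullet)\le(2/e)\sqrt{r/r_\bullet}$. The rate is thus bounded by a constant times $1/r$, whose orbit average is $1/a$. For a constant lower limit $\eta_0$ on the heating rate, Eq.~\ref{annhyp} holds with
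\be
a_*=\frac2{eW_b}\,\frac{(c_0+c_1/2)\,\rho_b}{m_\chi\eta_0}\,\frac{r_b^{3/2}}{r_\bullet^{1/2}}.
\label{astar}
\ee
There is no circularity here, since Eq.~\ref{upper} holds for any annihilation rate. We first let its transient decay, and then apply Eq.~\ref{lower} from that time on.

\subsection{Velocity-Independent and Velocity-Dependent Contributions}

For $N$ photons per annihilation and a distance $d$, the flux is
\be
\Phi=\frac{N\rho_b^2r_b^3}{2d^2m_\chi^2}\,(c_0\cJ_0+c_1\cJ_1),\qquad
\cJ_0=\frac{\int\rho^2\,d^3r}{4\pi\rho_b^2r_b^3},\qquad
\cJ_1=\frac{\int2\rho^2\,\overline{v^2}\,d^3r}{4\pi\rho_b^2r_b^3c^2}.
\ee
The bar denotes the local mean. We have used $\overline{v_{\rm rel}^2}=2\overline{v^2}$, which holds because $f$ is even in $\mathbf v$.

\textbf{Upper Bounds.} Exchanging the order of integration gives
\be
\int_0^1\zeta^4W\,d\zeta=\frac25\Big(\ln2-\frac7{24}\Big),\qquad
\int_0^1\zeta^6W\,d\zeta=\frac27\Big(\ln2-\frac{23}{120}\Big).
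\ee
An integration by parts gives $\int_0^1\zeta W^2d\zeta=2\int_0^1\zeta^4W\,d\zeta\simeq0.321$.

For $\cJ_0$ we write $d\ln r=dW+(1-\zeta^3)\,d\ln r$, where $(1-\zeta^3)\,d\ln r\le3\zeta\,d\zeta$. For $\cJ_1$ we use $2(v_e^2/c^2)\,d\ln r=\zeta\,d\zeta$. The results are
\be
\cJ_0\le\cJ_0^+=\frac{W_b}3+\frac1{W_b^2},\qquad
\cJ_1\le\cJ_1^+=\frac1{W_b^2}\int_0^1\zeta WV\,d\zeta=\frac1{W_b^2}\Big(\frac{92}{175}\ln2-\frac{781}{5250}\Big).
\label{Jup}
\ee
The last bracket is $0.2156$.

\textbf{Lower Bounds.} Eq.~\ref{rho} and $d\ln r\ge dW$ give
\be
\cJ_0\ge\frac{w_b^2}{W_b^2}\int_0^{W_b}h(W)^2\,e^{-4a_*/r}\,dW .
\label{J0int}
\ee
When annihilation is slow, we can set $a_*=0$. Applying Jensen's inequality to the exponential in $h$, with weight $W^{2\nu}$, then yields
\be
\cJ_0\ge\frac{W_b}{2\nu+1}\Big(\frac{W_b}{w_b}\Big)^{2\nu-2}
\exp\Big[-2\delta\Big(w_b-\frac{2\nu+1}{2\nu+2}W_b\Big)\Big].
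\label{J0low}
\ee

For $\cJ_1$, again with $a_*=0$, we bound $h$ by its tangent at any point $w_0>0$:
\be
h(w)\ge h'(w_0)\,(w-w_1)_+,\qquad w_1=w_0-\frac{w_0}{\nu+\delta w_0}.
\ee
The right side is proportional to Eq.~\ref{exact} with $r_\bullet$ replaced by $e^{w_1}r_\bullet$. The same integral therefore applies:
\be
\cJ_1\ge\frac{[w_bh'(w_0)]^2e^{-w_1}}{W_b^2}\int_0^{\zeta_1}\zeta WV\,d\zeta,\qquad
\zeta_1^2=1-e^{w_1-w_b}.
\label{J1low}
\ee

We evaluate these formulas for $M=4\times10^6M_\odot$, $r_b=0.1$ pc, and $\ln\Lambda=15$, so that $w_b=11.09$ and $W_b=9.81$. We take $w_0=3$, for which stopping the integral at $\zeta_1$ costs less than 1\%. The results are in Table~\ref{tab}.

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\hline
Profile & $\cJ_0$ & $\cJ_1$\\
\hline
$r^{-3/2}$, cut at $4GM/c^2$ \cite{SSF} & 11.8 & $0.60$\\
$r^{-3/2}$, cut at $20GM/c^2$ \cite{SSY} & 10.2 & $0.12$\\
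$r^{-3/2}(1-r_\bullet/r)^3$ \cite{GS,CDP} & 8.6 & $0.043$\\
\hline
Upper bound, any $F$ & 3.28 & $2.25\times10^{-3}$\\
Lower bound, $\gamma_*\le3/2$ & 1.84 & $3.5\times10^{-4}$\\
Lower bound, $\gamma_*\le7/4$ & 1.64 & $2.3\times10^{-4}$\\
Lower bound, $\gamma_*\le2$ & 1.44 & $1.4\times10^{-4}$\\
\hline
\end{tabular}
\caption{\textbf{Relaxed spike: annihilation integrals inside 0.1 pc.} All rows have the same $\rho_b$. The first three are power laws with $\overline{v^2}=6GM/5r$ and no annihilation core, and the references give the source of each inner cutoff. The others follow from Eqs.~\ref{Jup}, \ref{J0low} and \ref{J1low}. The lower bounds include ejection and assume slow annihilation.}
\label{tab}
\end{table}

For $\gamma_*\le7/4$, the density at $r_b$ lies between $0.89\rho_b$ and $\rho_b$. The integral $\cJ_0$ is fixed within a factor of 2, and $\cJ_1$ within a factor of 10. Further heating cannot take the flux out of these ranges at fixed $\rho_b$, in contrast with the factor $e^{-\tau/2}$.

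The power laws exceed the upper bound on $\cJ_0$ by $2.6$--$3.6$, and that on $\cJ_1$ by $19$--$270$. The second discrepancy is larger because velocity-dependent annihilation weights the smallest radii, where capture matters most. In Eq.~\ref{exact}, this emission per unit $\ln r$ peaks near $20r_\bullet=160GM/c^2$, rather than at the inner cutoff.

\section{Constraints from the Flux of Sgr A$^*$}\label{sec:con}

As in \cite{SSY}, we exclude a model if its flux exceeds $\Phi_{\rm Fermi}=2.18\times10^{-8}\,{\rm cm^{-2}\,s^{-1}}$, the 1--100 GeV flux of 3FGL J1745.6-2859c. We count only emission from $r<0.1$ pc, to which the surrounding halo would add. Write $\rho_7=\rho_b/(10^7\,{\rm GeV\,cm^{-3}})$, $m_{100}=m_\chi/(100\,{\rm GeV})$, and $\sigma_0=3\times10^{-26}\,{\rm cm^3\,s^{-1}}$. For $d=8.2$ kpc,
\be
\frac\Phi{\Phi_{\rm Fermi}}=0.316\,N\,\frac{\rho_7^2}{m_{100}^2}\,\frac{c_0\cJ_0+c_1\cJ_1}{\sigma_0},\qquad
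\frac{a_*}{r_\bullet}\simeq59\,\frac{\rho_7}{m_{100}}\,\frac{c_0+c_1/2}{\sigma_0}\,\frac{2\,{\rm Gyr}^{-1}}{\eta_0}.
\label{master}
\ee
For orientation, suppose an $r^{-3/2}$ law is joined at $0.4$ pc to the cusps of \cite{SSY}. This gives $\rho_7\simeq0.005$, $0.1$, and $0.7$ for cusp slopes $1$, $1.3$, and $1.5$. Contraction of the halo by baryons can raise these values considerably \cite{VZ}.

Near the observed flux, annihilation is not entirely negligible. Take $\gamma_*\le7/4$ and $a_*\le120r_\bullet$. In Eq.~\ref{J0int} we keep only $r>3000r_\bullet$, that is, $W>6.73$. This multiplies the bound in Eq.~\ref{J0low} by at least
\be
e^{-0.16}\big[1-(6.73/9.81)^{2\nu+1}\big]>\frac23 ,
\ee
so that $1.09\le\cJ_0\le3.28$.

Now consider a thermal relic with $c_0=\sigma_0$ and $c_1=0$, and take $N\ge1$ and $\eta_0\ge2\,{\rm Gyr}^{-1}$. At $m_\chi=58\sqrt N\rho_7$ GeV, Eq.~\ref{master} gives $a_*<120r_\bullet$ and $\Phi>\Phi_{\rm Fermi}$. The upper bound gives $\Phi<\Phi_{\rm Fermi}$ above $102\sqrt N\rho_7$ GeV. At fixed $N$, the largest excluded mass therefore satisfies
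\be
58\ {\rm GeV}\;\le\;\frac{m_{\rm max}}{\sqrt N\,\rho_7}\;\le\;102\ {\rm GeV}.
\label{reach}
\ee
No spike slope or depletion time appears in this result.

The argument can be inverted if the particle is known. For the candidate used in \cite{SSY} to fit the Galactic Center excess, $m_\chi=49$ GeV and $c_0=1.76\times10^{-26}\,{\rm cm^3\,s^{-1}}$. Under the same assumptions, its flux first reaches $\Phi_{\rm Fermi}$ at a normalization in the range $0.62\le\sqrt N\rho_7\le1.1$.

Finally, for slow annihilation and $\gamma_*\le2$, Table~\ref{tab} gives $\cJ_0/\cJ_1\ge640$ for any $\rho_b$. The velocity-dependent term can then dominate the spike's flux only if $c_1/c_0>640$. The power laws would put this threshold at 20--200. Limits on $c_1$ obtained from an unsaturated $r^{-3/2}$ spike are thus not conservative when the spike is relaxed.

\section{Conclusions}

We have studied the depletion of a DM spike with the Fokker--Planck equation in both energy and angular momentum, and have bounded its solutions for whole classes of stellar populations.

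$(i)$ A relaxed spike lies below $\rho\propto r^{-3/2}({\rm artanh}\,\zeta-\zeta-\zeta^3/3)$, with $\zeta^2=1-8GM/rc^2$, for every isotropic population of perturbers. This profile is an exact solution of the diffusion problem when the perturbers are fast.

$(ii)$ For cusps no steeper than $r^{-2}$, further depletion is limited to a power of a logarithm, a factor $(a/a_b)^{1/(2\ln\Lambda)}$ for ejection, and an explicit factor for annihilation.

$(iii)$ For cusps no steeper than $r^{-7/4}$ and slow annihilation, the two contributions to the flux are determined within factors of 2 and 10 by the outer normalization alone. Both lie below the standard benchmarks.

$(iv)$ The mass reach for thermal relics is given by Eq.~\ref{reach}. At equal normalization it is lower than an $r^{-3/2}$ law would suggest. The gain is that it no longer rests on a chosen model of depletion.

Several limitations should be kept in mind. We have not determined $\rho_b$, which depends on the halo and on heating outside $r_b$, and we have treated it as constant. The bounds are narrow only for a relaxed spike. Mass-segregated models relax quickly \cite{Sharpe1}, but for the moderate heating $\tau=10$ of \cite{SSY} the transient in Eq.~\ref{upper} is still important.

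We have also assumed an empty loss cone. For $\eta\simeq2\,{\rm Gyr}^{-1}$ this is appropriate at $a\lesssim0.2$ pc, so it is marginal at our outer boundary. The condition of \cite{CK} for a partly filled cone has the form $f=\ell\,\partial_wf$ at $w=0$. If $0\le\ell\le\ell_b$, our lower bound is unchanged. The upper bound then holds with $w/w_b$ replaced by $(w+\ell_b)/(w_b+\ell_b)$, provided the reservoir obeys it, since this function satisfies $f\ge\ell\,\partial_wf$ at $w=0$.

Lastly, Eq.~\ref{FP} is Newtonian, omits resonant relaxation \cite{BA}, and treats the perturbers as a smooth isotropic population. The last approximation becomes doubtful inside about $10^2$ Schwarzschild radii \cite{Sharpe1}. This matters little for $\cJ_0$ in Eq.~\ref{relaxed}, which comes mostly from much larger radii, but it is a real caveat for $\cJ_1$. Extending Eq.~\ref{lower} to a sequence of individual inspirals would be the natural next step.

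\begin{thebibliography}{99}
\bibitem{GS} P.~Gondolo and J.~Silk, Phys.\ Rev.\ Lett.\ {\bf 83} (1999) 1719.
\bibitem{SSY} P.~Sandick, K.~Sinha and T.~Yamamoto, \emph{Black Holes, Dark Matter Spikes, and Constraints on Simplified Models with $t$-Channel Mediators}, arXiv:1701.00067.
\bibitem{Ahn} E.-J.~Ahn, G.~Bertone, D.~Merritt and P.~Zhang, Phys.\ Rev.\ D {\bf 76} (2007) 023517.
\bibitem{Merritt} D.~Merritt, Phys.\ Rev.\ Lett.\ {\bf 92} (2004) 201304.
\bibitem{GP} O.~Y.~Gnedin and J.~R.~Primack, Phys.\ Rev.\ Lett.\ {\bf 93} (2004) 061302.
\bibitem{SSF} J.~Shelton, S.~L.~Shapiro and B.~D.~Fields, Phys.\ Rev.\ Lett.\ {\bf 115} (2015) 231302.
\bibitem{Balaji} S.~Balaji, D.~Sachdeva, F.~Sala and J.~Silk, JCAP {\bf 08} (2023) 063.
\bibitem{CDP} D.~S.~Chattopadhyay, P.~S.~B.~Dev and Y.~Porto, \emph{Ruling Out Spiky WIMP Dark Matter using Indirect Searches}, arXiv:2602.23348.
\bibitem{BM} G.~Bertone and D.~Merritt, Phys.\ Rev.\ D {\bf 72} (2005) 103502.
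\bibitem{LS} A.~P.~Lightman and S.~L.~Shapiro, Astrophys.\ J.\ {\bf 211} (1977) 244.
\bibitem{CK} H.~Cohn and R.~M.~Kulsrud, Astrophys.\ J.\ {\bf 226} (1978) 1087.
\bibitem{IZG} A.~S.~Ilyin, K.~P.~Zybin and A.~V.~Gurevich, JETP {\bf 98} (2004) 1.
\bibitem{VZ} E.~Vasiliev and M.~Zelnikov, Phys.\ Rev.\ D {\bf 78} (2008) 083506.
\bibitem{SH} S.~L.~Shapiro and D.~C.~Heggie, Phys.\ Rev.\ D {\bf 106} (2022) 043018.
\bibitem{Herrera} G.~Herrera, A.~Hussein, L.~Necib, E.~Y.~Davies and X.~Shen, \emph{Formation and Redshift Evolution of Dark Matter Spikes}, arXiv:2605.01023.
\bibitem{Sharpe1} C.~Sharpe, Y.~B.~Ginat, T.~F.~M.~Spieksma, A.~Heger and B.~Kocsis, \emph{The Depletion of Collisionless Dark Matter Spikes}, arXiv:2603.28866.
\bibitem{Sharpe2} C.~Sharpe, Y.~B.~Ginat, T.~F.~M.~Spieksma, A.~Heger and B.~Kocsis, \emph{The Irreversible Depletion of Dark Matter Spikes by Extreme-Mass-Ratio Inspirals}, arXiv:2609.37234.
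\bibitem{Karydas} T.~K.~Karydas, F.~Scarcella, B.~J.~Kavanagh and G.~Bertone, \emph{On the survival of dark matter spikes: Stellar and compact-object perturbations}, arXiv:2606.13761.
\bibitem{RMJ} M.~N.~Rosenbluth, W.~M.~MacDonald and D.~L.~Judd, Phys.\ Rev.\ {\bf 107} (1957) 1.
\bibitem{BW} J.~N.~Bahcall and R.~A.~Wolf, Astrophys.\ J.\ {\bf 209} (1976) 214.
\bibitem{Henon} M.~H\'enon, Ann.\ Astrophys.\ {\bf 23} (1960) 467.
\bibitem{LT} D.~N.~C.~Lin and S.~Tremaine, Astrophys.\ J.\ {\bf 242} (1980) 789.
\bibitem{PW} M.~H.~Protter and H.~F.~Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall (1967).
\bibitem{BA} B.~Bar-Or and T.~Alexander, Astrophys.\ J.\ {\bf 820} (2016) 129.
\end{thebibliography}

\end{document}
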